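\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\begin{document}

\begin{center}
\large \bf Surfaces through multi-quadratic points\\
and birationally rigid Fano-Mori fibre spaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}
\small We give a short proof of Pukhlikov's theorem that Fano complete
intersections of index 1, codimension $k\geqslant 3$ and large
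dimension $M$ are divisorially canonical outside a set whose
codimension grows as $\frac12M^2$, and of the resulting birational
rigidity of sufficiently twisted fibrations into these varieties. The
new step is an inversion of adjunction from a multi-quadratic
singularity to a non-singular surface through it. It treats all points
of the variety at once and also improves the numerical bounds.

Bibliography: 14 items.
\end{quote}

\section*{Introduction}

{\bf 0.1. Complete intersections of index one.} We work over $\CC$.
Fix $k\geqslant 3$ and integers $2\leqslant d_1\leqslant\dots\leqslant
d_k$ with $d_1+\dots+d_k=M+k$. Let $\cP$ be the space of tuples
$\underline f=(f_1,\dots,f_k)$ of forms of these degrees on
$\PP^{M+k}$, and $F=F(\underline f)$ the scheme
$\{f_1=\dots=f_k=0\}$. If $F$ is a factorial variety of dimension $M$,
then $\Pic F$ is generated by the hyperplane class $H=-K_F$.

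For a prime divisor $G$ over a variety $X$, with discrepancy $a(G)$,
and a ${\mathbb Q}$-Cartier divisor $\Delta$ on $X$, we write
$$
A(G;X,\Delta)=a(G)+1-\ord_G\Delta
$$
for the log discrepancy. The pair $(X,\Delta)$ is canonical if this
number is at least 1 for all exceptional $G$.

{\bf Definition 0.1.} We call $F$ {\it divisorially canonical} if
$(F,\frac1nD)$ is canonical for all $n\geqslant1$ and all $D\in|nH|$.

{\bf Theorem 0.1.} {\it Let $M\geqslant 8k^2$. There is a Zariski open
set $\cF\subset\cP$, invariant under linear changes of coordinates,
with
$$
\codim((\cP\setminus\cF)\subset\cP)\geqslant\binom{M-7k}{2},
$$
such that for $\underline f\in\cF$ the scheme $F(\underline f)$ is
irreducible, reduced, of dimension $M$, factorial, terminal and
divisorially canonical.}

This contains Pukhlikov's theorem \cite[Theorem 0.1]{P24}, in which
the hypothesis and the bound for the codimension are
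$$
M\geqslant\rho(k)=10k^2+8k+2\varepsilon(k)+3
\quad\mbox{and}\quad M-k+5+\binom{M-\rho(k)+2}{2},
$$
where $\varepsilon(k)$ is the least integer $a$ with
$(1+\frac1k)^a\geqslant2$. Indeed, for $m=M-7k$ we have
$M-\rho(k)+2\leqslant m-2$ and
$\binom m2-\binom{m-2}2=2m-3>M-k+5$.\vspace{0.3cm}

{\bf 0.2. Birational rigidity of fibre spaces.} We keep the terminology
of \cite{P24}. Let $\pi\colon V\to S$ be a surjective morphism of
projective varieties, with $S$ non-singular and rationally connected
and $\dim V-\dim S\geqslant 3$. It is a {\it Fano-Mori fibre space} if
all scheme fibres $F_s$ are integral factorial terminal Fano varieties
with Picard group ${\mathbb Z}$, the variety $V$ is factorial and
terminal, and $\Pic V={\mathbb Z}K_V\oplus\pi^*\Pic S$. It is {\it
stable} (under fibre-wise birational modifications) if
$V\times_SS^+\to S^+$ is again a Fano-Mori fibre space whenever
$S^+\to S$ is a birational morphism with $S^+$ non-singular and
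projective.

We compare $V/S$ with fibre spaces $\pi'\colon V'\to S'$ of projective
varieties, $\dim V'>\dim S'$, of two kinds. In a {\it rationally
connected fibre space}, $V'$ and $S'$ are non-singular, and $S'$ and
the general fibre are rationally connected. In a {\it Mori fibre
space}, $V'$ is ${\mathbb Q}$-factorial and terminal, $-K_{V'}$ is
relatively ample and the relative Picard number is 1. A birational map
$\chi\colon V\dashrightarrow V'$ is {\it fibre-wise} if
$\pi'\circ\chi=\beta\circ\pi$ for a rational map $\beta\colon
S\dashrightarrow S'$. The fibre space $V/S$ is {\it birationally rigid}
if every birational map onto a Mori fibre space is fibre-wise with
$\beta$ birational. A linear system is {\it mobile} if it has no fixed
components.

{\bf Theorem 0.2} (\cite[Theorem 0.2]{P24}). {\it Let $\pi\colon V\to
S$ be a stable Fano-Mori fibre space with the following properties.

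{\rm (i)} Every fibre has ${\rm lct}(F_s)\geqslant1$ and ${\rm
mct}(F_s)\geqslant1$. That is, $(F_s,\frac1nD)$ is log canonical for
all $D\in|-nK_{F_s}|$, and canonical for a general member $D$ of any
mobile subsystem.

{\rm (ii)} If $|-nK_V+\pi^*Y|$ contains a mobile system, then $Y$ is
pseudoeffective.

{\rm (iii)} If $\overline C$ belongs to a family of irreducible curves
covering a dense subset of $S$, then no positive multiple of
$-(K_V\cdot\pi^{-1}(\overline C))-F$, where $F$ is the class of a
fibre, is numerically equivalent to an effective cycle.

Then $V/S$ is birationally rigid, and all birational maps from $V$ onto
rationally connected fibre spaces are fibre-wise.}\vspace{0.3cm}

{\bf 0.3. Fibrations into complete intersections.} Take a locally
trivial $\PP^{M+k}$-bundle over a non-singular projective rationally
connected variety $S$. A closed subscheme $V$ of this bundle is an {\it
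$\cF$-fibration} if, locally over $S$, it is defined by a tuple
$\underline f(s)\in\cF$ depending regularly on $s$.

{\bf Theorem 0.3} (cf. \cite[Theorem 0.3]{P24}). {\it Every
$\cF$-fibration is a stable Fano-Mori fibre space. If it satisfies
{\rm (ii)} and {\rm (iii)}, then both conclusions of Theorem 0.2 hold
for it.}

For instance, if $e<\binom{M-7k}2$, then by a dimension count a general
complete intersection of divisors of bi-degrees $(m_i,d_i)$ in
$\PP^e\times\PP^{M+k}$ is an $\cF$-fibration over $\PP^e$. For the
verification of (ii) and (iii) in such examples see \cite[Example
0.1]{P24}.

Our set $\cF$ is defined by other conditions than the set in
\cite{P24}, and we claim no inclusion between the two. The proof of
Theorem 0.3 uses only the properties of the fibres listed in Theorem
0.1, so it applies to either set.\vspace{0.3cm}

{\bf 0.4. Plan of the paper.} In \S1 we define $\cF$ and deduce
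divisorial canonicity from two opposite inequalities for the order of a
form of degree $n$ on a hyperplane section. The local one (Theorem 1.1)
gives a section on which the order exceeds $2n$. The global one
(Theorem 1.2) says that there is no such section. In \S2 we prove
Theorems 0.2 and 0.3. The local inequality is proved in \S3, the global
one in \S4, and the bound for the codimension in \S5.

No result of \cite{P24} is used. Apart from textbook material, we need
the following three standard facts.

(A) {\it Adjunction and its inversion} (\cite[Theorem 5.50]{KM},
\cite{Kaw}). Let $Y$ be a normal Gorenstein variety, $R\subset Y$ a
normal Cartier divisor, and $\Delta\geqslant0$ a ${\mathbb Q}$-Cartier
divisor having no common component with $R$. Then $(Y,R+\Delta)$ is log
canonical (respectively, plt) near $R$ if and only if $(R,\Delta|_R)$
is log canonical (respectively, klt).

(B) If $p\in Y$ is non-singular, $\Delta\geqslant 0$ and
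$\mult_p\Delta\leqslant1$, then $(Y,\Delta)$ is canonical, hence log
canonical, near $p$.

(G) {\it Grothendieck's theorem} \cite{CL}. A local complete
intersection whose singular locus has codimension at least 4 is
factorial.\vspace{0.3cm}

{\bf 0.5. Remarks on earlier work.} Playing a local inequality against
hypertangent divisors is the method of \cite{P05}. Let $D$ have order
$\nu$ at a point where $\frac1nD$ is badly singular, and let $D^+$ be
its strict transform on the blow up of that point. One looks for a
hyperplane section $\Lambda$ of the exceptional divisor with
\begin{equation}\label{key}
\nu+\mult_\Lambda D^+>2n.
\end{equation}
For non-singular points this is \cite[Proposition 3]{P05}. For
quadratic points a weaker estimate appeared in \cite{P09}, and
(\ref{key}) itself in \cite{P22}, where bi-quadratic points are also
studied, by means of secant varieties.

For points given by $k$ equations of order two, \cite{P24} obtains
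$\mult_\Lambda D^+>(2n-\nu)/(k+1)$, assuming that the rank is at least
$10k^2+8k+5$. There $\Lambda$ is built as a union of lines and is shown
to be a hyperplane section by projections from linear subspaces. The
construction is then repeated up to $\varepsilon(k)$ times, along a
chain of ``working triples''. We know of no other proof of the
theorem.

Here we prove (\ref{key}) for any number $l$ of equations, in rank
$\geqslant7l$. We find a non-singular surface through the singular
point on which the pair is not log canonical. On a surface (\ref{key})
is the familiar inequality of \cite{P05}, and $\Lambda$ is a hyperplane
section for reasons of degree. This replaces \S\S3, 5, 6 and
Subsections 4.3, 4.5 of \cite{P24}. As nothing is iterated, we need two
conditions of general position instead of six, and one hypertangent
computation instead of three.

The other parts are condensed forms of known arguments. In \S2 we
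follow the plan of \cite{P15} and \cite[\S2]{P24}, with a shorter
ending. Hypertangent divisors (\S4) and the projection method (\S5)
come from \cite{P98,P01}. The rank of a tuple of quadrics and Lemma 1.1
are from \cite{P22,P24}.

\section{Divisorial canonicity}

This section defines the set $\cF$ and reduces Theorem 0.1 to the
statements proved in \S\S3--5.\vspace{0.3cm}

{\bf 1.1. Multi-quadratic points.} The {\it rank} of a tuple
$q_1,\dots,q_l$ of quadratic forms is the least rank of
$\sum\lambda_iq_i$ with $\lambda\neq0$. For $l=0$ it is infinite.
Restriction to a subspace of codimension $c$ lowers the rank by at most
$2c$.

{\bf Definition 1.1.} Let $o$ be a point of a non-singular variety
$\cY$, and $X\subset\cY$ the scheme $\{\alpha_1=\dots=\alpha_l=0\}$,
where $l\geqslant0$ and $\alpha_i\in\mm^2_{o,\cY}$. Let $q_i$ be the
quadratic part of $\alpha_i$, a form on $T_o\cY=T_oX$. We call $o\in X$
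a {\it point of type $2^l$}. Its {\it rank} is the rank of
$(q_1,\dots,q_l)$.

Non-singular points have type $2^0$. For $g\in\cO_{o,X}$ let $\ord_og$
be the largest $\nu$ with $g\in\mm^\nu_{o,X}$, and $\ord_o0=\infty$.
Let $X^+\to X$ be the blow up of $o$ and $E$ its exceptional divisor.

{\bf Lemma 1.1.} {\it Let $o\in X$ have type $2^l$ and rank
$r\geqslant2l+3$. Near $o$ the scheme $X$ is a factorial variety of
codimension $l$ in $\cY$, and $\codim(\Sing X\subset X)\geqslant
r-2l+1$. The graded ring of $\cO_{o,X}$ is
$\CC[T_oX]/(q_1,\dots,q_l)$, and it is factorial. In particular,
$\ord_o=\ord_E$ is a valuation, $\mult_oX=2^l$ and
$\mult_o\dv(g)=2^l\ord_og$.}

{\bf Proof:} see Subsection 3.1.\vspace{0.3cm}

{\bf 1.2. The conditions of general position.} Let $o\in
F=F(\underline f)$. In affine coordinates centred at $o$ write
$f_i=f_{i,1}+\dots+f_{i,d_i}$, with $f_{i,j}$ homogeneous of degree
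$j$. Then $T_oF=\{f_{1,1}=\dots=f_{k,1}=0\}\subset\CC^{M+k}$. List the
forms $f_{i,j}$ with $j\geqslant2$ as $h_1,\dots,h_M$, ordering them
first by $j$ and then by $i$. Put $\delta_s=\deg h_s$. Each degree
occurs at most $k$ times, so
\begin{equation}\label{deg}
\delta_1=\dots=\delta_k=2,\qquad\delta_{k+1}=3,\qquad
\delta_s\geqslant1+\frac sk.
\end{equation}
We impose the same two conditions at all points, singular or not.

(MQ) The tuple $(f_{1,2},\dots,f_{k,2})$ has rank at least $7k$ on
$T_oF$.

(R) The forms $h_1,\dots,h_{M-5}$ restrict to a regular sequence on
every hyperplane $\Pi\subset T_oF$.

Changing the hyperplane at infinity alters $f_{i,j}$ by an element of
the ideal $(f_{i,1},\dots,f_{i,j-1})$, so the conditions do not depend
on the coordinates. The tuples violating one of them at some point form
a constructible set. We define $\cF$ as the complement of its closure.
Until the end of the section $\underline f\in\cF$.

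{\bf Proposition 1.1.} {\it Let $P\subset\PP^{M+k}$ be a linear
subspace of codimension $c$, $0\leqslant c\leqslant k+1$. Then $F\cap
P$ is an integral complete intersection of codimension $k$ in $P$ with
factorial homogeneous coordinate ring. A point of $F\cap P$ at which
the forms $f_{i,1}|_P$ span a space of dimension $k-l$ has type $2^l$
and rank at least $7k-2c$.}

{\bf Proof.} Replacing the affine equations by linear combinations, we
may assume that $f_{i,1}|_P=0$ for $i\leqslant l$. The other equations
define a non-singular germ $\cY\subset P$. Its tangent space has
codimension at most $c$ in $T_oF$, so the second claim follows from
(MQ). As $7k-2c\geqslant2k+3$, Lemma 1.1 shows that $F\cap P$ is a
complete intersection with singular locus of codimension at least 4.
Now apply (G) at the vertex of the affine cone. Q.E.D.

Thus $F$ is factorial, every effective divisor on it is cut out by a
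form, and
\begin{equation}\label{sing}
\codim(\Sing F\subset F)\geqslant5k+1.
\end{equation}

{\bf 1.3. The two inequalities.} The first one is local.

{\bf Theorem 1.1.} {\it Let $o\in X$ be a point of type $2^l$ and rank
at least $7l$, where $l\geqslant0$ and $\dim X\geqslant3$. Let $0\neq
g\in\cO_{o,X}$, $D=\dv(g)$, $\nu=\ord_og$ and $n\geqslant1$. Suppose
that
\begin{equation}\label{small}
A(G;X,\tfrac1nD)<\dim X-l-2
\end{equation}
for some divisor $G$ over $X$ with centre $o$. Then $\nu>n$, and the
inequality {\rm (\ref{key})} holds for some hyperplane section
$\Lambda$ of $E$. If $x\in\mm_{o,X}$ is any function whose differential
defines $\Lambda$, and $W=\{x=0\}\subset X$, then}
$$
\ord_o(g|_W)>2n.
$$

{\bf Proof:} see \S3.

The second one is global.

{\bf Theorem 1.2.} {\it Let $o\in F$, and let $W$ be the section of $F$
by a hyperplane through $o$ that does not contain $T_oF$. If a form $g$
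of degree $n$ does not vanish identically on $W$, then}
$$
\ord_o(g|_W)\leqslant2n.
$$

{\bf Proof:} see \S4.\vspace{0.3cm}

{\bf 1.4. Centres of codimension two.} These require a known bound, due
to Pukhlikov and Cheltsov; see \cite[Proposition 2.1]{Suz} and the
remark after it. For completeness we prove the case we need, borrowing
the tangent map argument of Bogomolov and De Oliveira \cite{BdO}.

{\bf Proposition 1.2.} {\it If $D\in|nH|$ and $B\subset F$ is an
irreducible subvariety of codimension 2, then $\mult_BD\leqslant n$.}

{\bf Proof.} By (\ref{sing}), a general linear section $Z$ of $B$ of
dimension $k+1$ misses $\Sing F$. Put $\mu=\mult_ZD\geqslant\mult_BD$.
Let $g$ be a form cutting out $D$, and $\widehat F$ the affine cone
over $F$. At a point $z\neq0$ of the cone over $Z$, the function
$g|_{\widehat F}$ vanishes to order at least $\mu$. Its term of degree
$\mu$ is a form $\gamma(z,\xi)$ in $\xi\in T_z\widehat F$. This form
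depends regularly on $z$, is non-zero for general $z$, and satisfies
$\gamma(\lambda z,\xi)=\lambda^{n-\mu}\gamma(z,\xi)$.

Fix a vector $\xi$. The condition $\xi\in T_z\widehat F$ imposes $k$
homogeneous equations on $z$, so it defines a closed subset of $Z$
without isolated points. On this subset $\gamma(\cdot,\xi)$ is a
section of $\cO(n-\mu)$. If $\mu>n$, it vanishes for every $\xi$, a
contradiction. Q.E.D.\vspace{0.3cm}

{\bf 1.5. Proof of divisorial canonicity.} Canonicity is a convex
condition on the boundary, so it is enough to consider a prime divisor
$D=\dv(g)\in|nH|$. To obtain terminality at the same time, we also
allow $D=0$, with local equation $g=1$ and $n=1$.

The inequality (\ref{small}) cannot hold at any point $o\in F$.
Otherwise Theorem 1.1 gives $\nu>n$, so that $D\neq0$. Taking a linear
function for $x$, it also gives a hyperplane section $W$ as in Theorem
1.2 with $\ord_o(g|_W)>2n$. Hence $g$ vanishes on $W$. But then $D=W$
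and $\nu=n=1$, a contradiction.

Now let $G$ be any exceptional divisor over $F$ and $B$ its centre. Let
$o\in B$ be a general point, of type $2^l$. Realize $G$ on a log
resolution of $(F,D)$. A component of the fibre of $G\to B$ over $o$ is
non-singular, has codimension $\dim B$ in $G$, and lies neither in
another exceptional divisor nor in the strict transform of $D$. Blowing
it up, we get a divisor with centre $o$ and log discrepancy
$A(G;F,\frac1nD)+\dim B$. Therefore
$$
A(G;F,\tfrac1nD)\geqslant\codim(B\subset F)-l-2.
$$
If $B\subset\Sing F$, the right hand side is at least $4k-1>1$ by
(\ref{sing}). For $D=0$ this shows that $F$ is terminal. If
$B\not\subset\Sing F$, then $l=0$, and the right hand side is at least
1 unless $B$ has codimension 2. In that last case
$A(G;F,\frac1nD)\geqslant1$ by Proposition 1.2 and (B).

Together with the estimate of \S5, this proves Theorem 0.1.

\section{Fibre spaces}

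In Subsections 2.1--2.3 the fibre space $V/S$ satisfies the hypotheses
of Theorem 0.2, which we prove. Subsection 2.4 contains the proof of
Theorem 0.3.\vspace{0.3cm}

{\bf 2.1. A modification of the base.} Stability, applied to a
modification of $S$ that flattens $\pi$, shows that all fibres have the
same dimension. As $V$ is Cohen-Macaulay, $\pi$ is flat.

Let $\Sigma\subset|-nK_V+\pi^*Y|$ be a mobile system with
$n\geqslant1$. By Kawamata-Viehweg vanishing on the fibres, the sheaf
$\pi_*\cO_V(-nK_V+\pi^*Y)$ is locally free and commutes with base
change. The coordinates, in local frames, of the sections that form
$\Sigma$ generate an ideal sheaf on $S$. Since $\Sigma$ is mobile, its
zero set has codimension at least 2. Choose a birational morphism
$\sigma\colon S^+\to S$, with $S^+$ non-singular and projective, on
which this ideal becomes $\cO(-\Gamma)$. The divisor $\Gamma$ is
exceptional.

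Let $\pi_+\colon V^+=V\times_SS^+\to S^+$. Pull $\Sigma$ back to $V^+$
and subtract $\pi_+^*\Gamma$. We get a system $\Sigma^+$ whose base
locus contains no fibre, and
$$
\Sigma^+\subset|-nK_{V^+}+\pi_+^*Y^+|,\qquad
Y^+=\sigma^*Y-\Gamma+nK_\sigma.
$$
Here $K_\sigma=K_{S^+}-\sigma^*K_S$ is effective and contains every
$\sigma$-exceptional divisor. By a {\it moving curve} we mean a general
member of a family of irreducible curves covering a dense subset.

{\bf Proposition 2.1.} {\it Let $\varphi\colon\widetilde V\to V^+$ be a
resolution, $\widetilde K$ its canonical class and $\widetilde D$ the
class of the strict transform of $\Sigma$. Then $((n\widetilde
K+\widetilde D)\cdot C)\geqslant0$ for every moving curve $C$ on
$\widetilde V$.}

{\bf Proof.} We have
$$
n\widetilde K+\widetilde D\sim\varphi^*\pi_+^*Y^+
+\sum_G\left(na(G)-\ord_G\Sigma^+\right)G,
$$
the sum being over the $\varphi$-exceptional divisors. It suffices to
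show that its coefficients are non-negative, and that $Y^+$ is
non-negative on moving curves in $S^+$.

Let $B=\varphi(G)$. If $B$ dominates $S^+$, restrict to a general
fibre. There $\Sigma^+$ is mobile, and ${\rm mct}\geqslant1$ gives
$\ord_G\Sigma^+\leqslant na(G)$. Otherwise take a non-singular point
$s$ of $\pi_+(B)$ and local parameters $t_1,t_2,\dots$ on $S^+$ at $s$,
with $t_1$ vanishing on $\pi_+(B)$. A general $D^+\in\Sigma^+$ does not
contain the fibre over $s$. By ${\rm lct}\geqslant1$ and repeated use
of (A), the pair $(V^+,\frac1nD^++\sum\dv(t_i))$ is log canonical near
that fibre. Since $\ord_Gt_1\geqslant1$, we again get
$\ord_GD^+\leqslant na(G)$.

Let $C^+$ be a moving curve on $S^+$ and $\overline C=\sigma(C^+)$. If
$(K_\sigma\cdot C^+)=0$, then $C^+$ misses $\Gamma$, and $(Y^+\cdot
C^+)=(Y\cdot\overline C)\geqslant0$ by (ii). Suppose that
$(K_\sigma\cdot C^+)\geqslant1$. The image in $V$ of the effective
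cycle $D^+\cdot\pi_+^{-1}(C^+)$ has the class
$$
-n(K_V\cdot\pi^{-1}(\overline C))+bF,\qquad
b=((Y^+-nK_\sigma)\cdot C^+).
$$
By (iii) we have $b>-n$, whence $(Y^+\cdot C^+)>0$.
Q.E.D.\vspace{0.3cm}

{\bf 2.2. Rationally connected fibre spaces.} Let $\chi\colon
V\dashrightarrow V'$ be a birational map onto a rationally connected
fibre space. We may assume that $\dim S'>0$. Take a very ample class
$Y'$ on $S'$, and let $\Sigma\subset|-nK_V+\pi^*Y|$ be the strict
transform of $|\pi'^*Y'|$. If $n=0$, then $\Sigma$ is pulled back from
$S$, and $\chi$ is fibre-wise.

Suppose that $n\geqslant1$, and choose $\widetilde V$ so that
$\psi\colon\widetilde V\to V'$ is a morphism. A general free rational
curve in a general fibre of $\pi'$ avoids the indeterminacy locus of
$\psi^{-1}$, which has codimension at least 2 \cite[II.3.7]{Kol}. Its
preimage $C'$ is a moving curve with $(\widetilde K\cdot C')<0$ and
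$(\widetilde D\cdot C')=0$. This contradicts Proposition
2.1.\vspace{0.3cm}

{\bf 2.3. Mori fibre spaces.} Now let $V'/S'$ be a Mori fibre space.
Let $\Sigma$ be the strict transform of a very ample system
$|-mK_{V'}+\pi'^*Y'|$, with $m\geqslant1$ and $Y'$ ample. Then
$n\geqslant1$, because $\Sigma$ defines a birational map. With $\psi$
as above,
\begin{equation}\label{mori}
m\widetilde K+\widetilde D\sim\psi^*\pi'^*Y'+m\sum a_jE_j,
\end{equation}
where the $E_j$ are all the $\psi$-exceptional divisors. As $V'$ is
terminal, all $a_j>0$.

Take general complete intersection curves in general fibres of $\pi_+$
and $\pi'$. They avoid the indeterminacy loci of $\varphi^{-1}$ and
$\psi^{-1}$ respectively, and so lift to moving curves $C$ and $C'$ on
$\widetilde V$. Both are $\widetilde K$-negative, and
$$
((n\widetilde K+\widetilde D)\cdot C)=0,\qquad
((m\widetilde K+\widetilde D)\cdot C')=0,\qquad (E_j\cdot C')=0.
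$$
Proposition 2.1, applied to $C'$, gives $n\leqslant m$. So the left
hand side of (\ref{mori}) is non-positive on $C$, while every term on
the right is non-negative on $C$. Hence $\pi'\psi$ contracts $C$, and
$(E_j\cdot C)=0$ for all $j$.

The first fact means that $\chi$ is fibre-wise. Since $V'$ is ${\mathbb
Q}$-factorial and $\pi'$ has relative Picard number 1, the two facts
together show that $C$ and $C'$ are numerically proportional. Then
$\pi_+\varphi$ contracts $C'$, so $\chi^{-1}$ is fibre-wise as well,
and $\beta$ is birational. Q.E.D. for Theorem 0.2.\vspace{0.3cm}

{\bf 2.4. Proof of Theorem 0.3.} An $\cF$-fibration $V$ is a local
complete intersection, flat over $S$, with integral normal fibres. So
it is integral, normal and Gorenstein, and $-K_V$ restricts to $H$ on
the fibres.

A prime divisor on $V$ that does not dominate $S$ is a pull back from
$S$, as the fibres are integral. A prime divisor $D$ that dominates $S$
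is cut out on a general fibre by a form of some fixed degree $n$. By
generic base change the same holds on the generic fibre. Thus $D+nK_V$
is linearly equivalent to a pull back from $S$. This shows that $V$ is
factorial and $\Pic V={\mathbb Z}K_V\oplus\pi^*\Pic S$.

Let $G$ be an exceptional divisor over $V$. If its centre dominates
$S$, then $a(G)>0$ because the general fibre is terminal. Otherwise
choose $s$ and $t_i$ as in the proof of Proposition 2.1. Since $F_s$ is
klt, repeated use of (A) shows that $(V,\dv(t_1))$ is plt near $F_s$.
Hence $a(G)>\ord_Gt_1-1\geqslant0$, and $V$ is terminal.

So $V/S$ is a Fano-Mori fibre space. It is stable, since
$V\times_SS^+$ is again an $\cF$-fibration, and it satisfies (i) by
Theorem 0.1. It remains to apply Theorem 0.2. Q.E.D.

\section{Surfaces through a multi-quadratic point}

Here we prove Lemma 1.1 and Theorem 1.1. We choose a general line on
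$E$ (Subsection 3.2) and a non-singular surface in $X$ with that line
of tangent directions (Subsection 3.3). We show that the pair is not
log canonical on this surface (Subsection 3.4), and conclude by a
two-dimensional computation (Subsection 3.5).\vspace{0.3cm}

{\bf 3.1. Proof of Lemma 1.1.} Let $l\geqslant1$, and let $\Xi(q)$ be
the set where $dq_1,\dots,dq_l$ are linearly dependent. It is the union
of the kernels of the forms $\sum\lambda_iq_i$, $\lambda\in\PP^{l-1}$,
so
\begin{equation}\label{xi}
\codim\Xi(q)\geqslant r-l+1.
\end{equation}
The maximal minors of the Jacobian matrix of the $q_i$ are the terms of
degree $l$ of those of the $\alpha_i$, and there are no lower terms. So
the set where the $d\alpha_i$ are dependent has its tangent cone inside
$\Xi(q)$. Near $o$ it therefore has codimension at least
$r-l+1\geqslant l+4$ in $\cY$. It follows that $X$ has codimension $l$
and that its singular locus has codimension at least
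$r-2l+1\geqslant4$. By (G), $X$ is factorial.

The same argument applies to the cone $\{q_1=\dots=q_l=0\}$ at its
vertex. Hence the $q_i$ form a regular sequence, so they generate the
ideal of the tangent cone of $X$, and the quotient by them is
factorial. The last assertions hold because the graded ring is a domain
of multiplicity $2^l$. Q.E.D.\vspace{0.3cm}

{\bf 3.2. A general line.} From now on we are in the situation of
Theorem 1.1. Write $q_i(\cdot,\cdot)$ for the bilinear form of $q_i$.
Call a plane $U=\langle e_1,e_2\rangle\subset T_oX$ {\it good} if all
$q_i$ vanish on $U$ and the $2l$ linear forms $q_i(e_j,\cdot)$ are
independent. This does not depend on the basis, and for $l=0$ every
plane is good. The line $L=\PP(U)$ then lies in the non-singular locus
of $E$, and hence of $X^+$. Put $D_E=D^+|_E$.

{\bf Lemma 3.1.} {\it There is a good plane such that $L\not\subset
D^+$ and every point $p\in L\cap D^+$ has the following properties. It
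lies on exactly one component $\Lambda$ of $D_E$; this component is
non-singular and transversal to $L$ at $p$; and
$\mult_pD^+=\mult_\Lambda D^+$.}

{\bf Proof.} Good planes exist. Indeed, for $l\geqslant1$ the estimate
(\ref{xi}) gives a common zero $e_1\notin\Xi(q)$ of the $q_i$. On the
subspace $e_1^\perp=\{q_i(e_1,\cdot)=0,\ i=1,\dots,l\}$ the tuple has
rank at least $5l$. So it has a common zero $e_2\in e_1^\perp$ at which
the forms $q_i(e_2,\cdot)|_{e_1^\perp}$ are independent. The plane
$\langle e_1,e_2\rangle$ is good.

Let $\Omega$ be the variety of bases of good planes. For fixed $e_1$,
the equations $q_i(e_1,e_2)=q_i(e_2,e_2)=0$ in $e_2$ have independent
differentials at the points of $\Omega$. So the map $\Omega\to E$,
$(e_1,e_2)\mapsto[e_1]$, is smooth. Since ${\rm GL}_2$ acts on
$\Omega$, the evaluation map $\Omega\times\PP^1\to E$ is smooth too. By
a dimension count, a general $L$ avoids any given subset of codimension
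2 in $E$. By generic smoothness, it is transversal to any given reduced
divisor. Q.E.D.

Fix such a plane $U$.\vspace{0.3cm}

{\bf 3.3. Construction of the surface.} Multiplicities and log
discrepancies do not change on passing to an \'etale neighbourhood of
$o$. So we may regard $\cY$ as the germ of $T_oX$ at the origin and the
$\alpha_i$ as algebraic power series, and use the implicit function
theorem.

{\bf Lemma 3.2.} {\it There are non-singular germs
$o\in\cS\subset\cZ\subset\cY$, of dimensions $2$ and $2l+2$, such that:

{\rm (i)} $T_o\cS=U$;

{\rm (ii)} each $\alpha_i|_\cZ$ vanishes to order two along $\cS$; in
particular, $\cS\subset X$;

{\rm (iii)} the $q_i$ define non-singular quadrics with simple normal
crossings in $\PP(T_o\cZ/U)\cong\PP^{2l-1}$.}

{\bf Proof.} For $l=0$ take $\cS=\cZ=U$. Let $l\geqslant1$. The forms
$u_{ij}=2q_i(e_j,\cdot)$ are independent and vanish on $U$. Complete
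them to linear coordinates $(s_1,s_2,u,w)$ such that $U=\{u=w=0\}$ and
$s_1,s_2$ are dual to $e_1,e_2$ on $U$. Then
$$
q_i=s_1u_{i1}+s_2u_{i2}+q_i'(u,w).
$$
We look for $\cS$ in the form
$$
w=0,\qquad u_{i1}=t_{i1}s_1+t_{i2}s_2,\qquad u_{i2}=t_{i3}s_2,
$$
with $3l$ unknown functions $t$ of $s=(s_1,s_2)$. Treat $t$ as
independent variables for the moment. The substitution sends $q'_i$
into the ideal $(s)^2(t)^2$, and the terms of $\alpha_i$ of order at
least 3 into $(s)^3$. So it turns $\alpha_i$ into
$$
s_1^2(t_{i1}+\eta_{i1})+s_1s_2(t_{i2}+\eta_{i2})
+s_2^2(t_{i3}+\eta_{i3}),\qquad\eta_{ia}\in(s)+(t)^2.
$$
The $3l$ equations $t_{ia}+\eta_{ia}=0$ have the identity as their
Jacobian matrix in $t$ at the origin. Hence they have a solution $t(s)$
with $t(0)=0$. This gives a non-singular surface $\cS\subset X$ tangent
to $U$.

Let $I$ be the ideal of $\cS$ in $\cO_{o,\cY}$. As $\cS$ is
non-singular, $I\cap\mm^2=\mm I=(s)I+I^2$. Therefore
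$$
\alpha_i\equiv s_1v_{i1}+s_2v_{i2}\pmod{I^2},\qquad v_{ij}\in I.
$$
The linear parts of elements of $I$ involve only $u$ and $w$. Comparing
quadratic parts, we see that $v_{ij}$ has linear part $u_{ij}$. So the
common zero set $\cZ_0\supset\cS$ of the $v_{ij}$ is non-singular, with
coordinates $(s,w)$, in which $\cS=\{w=0\}$. Every $\alpha_i|_{\cZ_0}$
lies in $(w)^2$.

The quadratic parts of these restrictions are the forms $q'_i(0,w)$.
Their rank is at least $7l-4l=3l$. By (\ref{xi}), their differentials
are independent outside a cone of codimension at least $2l+1$ in the
$w$-space. A general $2l$-dimensional subspace $N$ of the $w$-space
meets this cone only at zero. By Bertini's theorem, the quadrics have
simple normal crossings in $\PP(N)$. Take $\cZ=\{w\in N\}\subset\cZ_0$.
Q.E.D.

The strict transform $\cS^+\subset X^+$ is the blow up of $\cS$ at $o$,
and $E|_{\cS^+}=L$. Since $L\not\subset D^+$, the curve $C=D|_\cS$ is
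well defined, and
\begin{equation}\label{curve}
\mult_oC=\nu,\qquad C^+=D^+|_{\cS^+}.
\end{equation}

{\bf 3.4. Inversion of adjunction.} The next statement is the heart of
the proof.

{\bf Proposition 3.1.} {\it If $(\cS,\frac1nC)$ is log canonical at
$o$, then
$$
A(G;X,\tfrac1nD)\geqslant\dim X-l-2
$$
for every divisor $G$ over $X$ with centre $o$.}

{\bf Proof.} Extend $g$ to $\cY$ and put
$\Delta=\frac1n\dv(g)+\sum_{i=1}^l\dv(\alpha_i)$. We pass from $\cS$ up
to $\cZ$, then up to $\cY$, and then down to $X$.

First, $(\cZ,\Delta|_\cZ)$ is log canonical at $o$. For $l=0$ this is
the hypothesis. For $l\geqslant1$ let $\tau\colon\widetilde\cZ\to\cZ$
be the blow up of $\cS$, with exceptional divisor
$\Theta=\cS\times\PP^{2l-1}$. Both the codimension of $\cS$ in $\cZ$
and the multiplicity of $\Delta|_\cZ$ along $\cS$ equal $2l$. So
$$
\tau^*(K_\cZ+\Delta|_\cZ)=K_{\widetilde\cZ}+\Theta+\widetilde\Delta,
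$$
where $\widetilde\Delta$ is the strict transform. Moreover,
$$
\widetilde\Delta|_\Theta=\tfrac1n(C\times\PP^{2l-1})+Q_1+\dots+Q_l,
$$
where the $Q_i$ are families of quadrics over $\cS$, whose fibres over
$o$ are those of Lemma 3.2 (iii). At a point of $\tau^{-1}(o)$, the
functions $s_1,s_2$ and the equations of those $Q_i$ that pass through
it are part of a system of local parameters on $\Theta$. Thus
$(\Theta,\widetilde\Delta|_\Theta)$ is locally the product of
$(\cS,\frac1nC)$ and a reduced normal crossing pair, and it is log
canonical. By (A), $(\widetilde\cZ,\Theta+\widetilde\Delta)$ is log
canonical along $\tau^{-1}(o)$, as required.

Next, $\cZ$ is cut out in $\cY$ by local parameters $y_1,\dots,y_c$,
where
$$
c=\dim\cY-2l-2=\dim X-l-2.
$$
Applying (A) $c$ times, we see that $(\cY,\Delta+\sum\dv(y_j))$ is log
canonical at $o$.

Finally, restrict this pair successively to
$\{\alpha_1=\dots=\alpha_i=0\}$, $i=1,\dots,l$. These germs are normal
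by Lemma 1.1, and no $y_j$ vanishes on $X$, because $T_oX=T_o\cY$. By
(A) the pair
$$
\Bigl(X,\ \tfrac1nD+\sum_{j=1}^c\dv(y_j)\Bigr)
$$
is log canonical at $o$. As $\ord_Gy_j\geqslant1$ for all $j$, we get
$A(G;X,\frac1nD)\geqslant c$. Q.E.D.\vspace{0.3cm}

{\bf 3.5. Proof of Theorem 1.1.} By (\ref{small}) and Proposition 3.1,
the pair $(\cS,\frac1nC)$ is not log canonical at $o$. So $\nu>n$, by
(B) and (\ref{curve}). If $\nu>2n$, then (\ref{key}) holds for every
$\Lambda$. Assume that $\nu\leqslant2n$. The pair
$$
\left(\cS^+,\ \tfrac1nC^++\left(\tfrac\nu n-1\right)L\right)
$$
is not log canonical at some point $p\in L$, and the coefficient of $L$
lies in $(0,1]$. Apply (B) to this pair, and apply (A) after raising
the coefficient of $L$ to 1. We obtain
\begin{equation}\label{two}
\nu+\mult_pC^+>2n,\qquad(C^+\cdot L)_p>n.
\end{equation}

Let $\Lambda$ be the component of $D_E$ through $p$. By Lemma 3.1 its
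coefficient in $D_E$ is $(C^+\cdot L)_p>n$. But $D_E$ is cut out by a
form of degree $\nu\leqslant2n$, and the homogeneous coordinate ring of
$E$ is factorial. So $\Lambda$ is cut out by a linear form.

The surface $\cS^+$ meets $E$ transversally along $L$, and $L$ is
transversal to $\Lambda$ in $E$. Hence $\cS^+$ is transversal at $p$ to
the subvariety $\Lambda\subset X^+$ of codimension 2. Since
$\mult_pD^+=\mult_\Lambda D^+$, the leading form of $D^+$ at $p$
involves only the two coordinates normal to $\Lambda$, and these are
coordinates on $\cS^+$. Therefore $\mult_pC^+=\mult_\Lambda D^+$, and
the first inequality in (\ref{two}) is (\ref{key}).

Lastly, $o\in W$ is a point of type $2^l$ and rank at least $7l-2$
(infinite if $l=0$), so Lemma 1.1 applies to it. The exceptional
divisor of $W^+\subset X^+$ is $\Lambda$. Restricting the divisor $\nu
E+D^+$ of $g$ to $W^+$, we get
$$
\ord_o(g|_W)=\ord_\Lambda(g|_{W^+})\geqslant\nu+\mult_\Lambda D^+>2n.
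$$
Q.E.D. for Theorem 1.1.

\section{Hypertangent divisors}

This section contains the proof of Theorem 1.2. The point $o\in F$ has
an arbitrary type $2^l$, $0\leqslant l\leqslant k$.\vspace{0.3cm}

{\bf 4.1. Reduction to the tangent section.} Let
$\ell_1,\dots,\ell_{k-l}$ be a basis of the span of the $f_{i,1}$. Put
$W_0=W$ and $W_j=W_{j-1}\cap\{\ell_j=0\}$. The equation of $W$ is
independent of the $\ell_j$. So by Proposition 1.1 each $W_j$ is an
integral complete intersection, on which $o$ has type $2^{l+j}$.
Comparing the multiplicities of $W_{j-1}$ and $W_j$ by Lemma 1.1, we
find that $\ord_o(\ell_j|_{W_{j-1}})=2$.

If the assertion of Theorem 1.2 holds for $W_j$, then it holds for
$W_{j-1}$. Indeed, let $g$ be a counterexample on $W_{j-1}$ of least
degree $n$. Restriction does not lower the order, so $g$ vanishes on
$W_j$. Thus $g=\ell_jg'$ on $W_{j-1}$, where $g'$ has degree $n-1$ and
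order greater than $2n-2$. This contradicts the choice of $n$.

It remains to treat $T=W_{k-l}$. This is the section of $F$ by the
projective closure of a hyperplane $\Pi\subset T_oF$. Below all
polynomials are restricted to $\Pi$, so that
$f_i=f_{i,2}+\dots+f_{i,d_i}$.\vspace{0.3cm}

{\bf 4.2. The multiplicity estimate.} For an irreducible subvariety
$Y\subset T$ put $\theta(Y)=\mult_oY/\deg Y$; always
$\theta(Y)\leqslant1$. Put $d=d_1\cdots d_k=\deg T$ and
$\beta_s=\delta_s/(\delta_s-1)$. The $\beta_s$ are non-increasing, and
$\beta_1\cdots\beta_M=d$.

Suppose that a form $g$ of degree $n$ is non-zero on $T$ and has order
greater than $2n$ at $o$. Its divisor has degree $nd$ and multiplicity
greater than $2^{k+1}n$. So one of its components $Y_1$ has
$\theta(Y_1)>2^{k+1}/d$.

For $t>k$ write $h_t=f_{i,j}$, so that $j=\delta_t\geqslant3$, and put
$$
\varphi_t=f_{i,2}+\dots+f_{i,j-1}.
$$
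We regard $\varphi_t$ as a form of degree $\delta_t-1$. On $T$ it
equals $-(f_{i,j}+\dots+f_{i,d_i})$, so its order at $o$ is at least
$\delta_t$. The ideal $(f_1,\dots,f_k,\varphi_{k+1},\dots,\varphi_s)$
contains elements with initial forms $h_1,\dots,h_s$, namely the $f_i$
and the differences $f_i-\varphi_t$. By (R), for $s\leqslant M-5$ its
zero set has codimension at least $s-k$ in $T$ near $o$.

Let $Y_c\ni o$ be irreducible of codimension $c$ in $T$, where
$k+c+1\leqslant M-5$. By the above, some $\varphi_t$ with $t\leqslant
k+c+1$ does not vanish on $Y_c$. It cuts out on $Y_c$ a cycle of degree
$(\delta_t-1)\deg Y_c$ and of multiplicity at least
$\delta_t\mult_oY_c$ at $o$ (see \cite[\S\S4.3, 12.4]{Ful}). So some
component $Y_{c+1}$ of this cycle satisfies
$$
\theta(Y_{c+1})\geqslant\beta_t\,\theta(Y_c)\geqslant
\beta_{k+c+1}\,\theta(Y_c).
$$
Starting from $Y_1$, we reach $Y=Y_{M-k-5}$. By (\ref{deg}),
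$\beta_1=\dots=\beta_k=2$ and $\beta_{k+1}=\frac32$, so
$$
\theta(Y)>\frac{2^{k+1}}d\prod_{s=k+2}^{M-5}\beta_s
=\frac43\prod_{s=M-4}^M\beta_s^{-1}.
$$
For $s\geqslant M-4\geqslant20k$ we have
$\beta_s\leqslant1+\frac ks\leqslant\frac{21}{20}$, again by
(\ref{deg}). As $(\frac{21}{20})^5<\frac43$, we get $\theta(Y)>1$, a
contradiction. Q.E.D. for Theorem 1.2.

\section{The codimension estimate}

We complete the proof of Theorem 0.1 by counting parameters. Put
$m=M-7k$; since $M\geqslant24k$, we have $2m\geqslant M+k$.

Passing through a given point $o$ imposes $k$ conditions on
$\underline f$, and $o$ depends on $M+k$ parameters. So it suffices to
fix $o$ and the linear parts $f_{i,1}$, and to show that each of (MQ),
(R) fails at $o$ in codimension at least $\binom m2+M$. The space
$T_oF$ is now fixed, and $M\leqslant\dim T_oF\leqslant M+k$. The forms
$h_s$ vary freely and independently.\vspace{0.3cm}

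{\bf 5.1. The condition (MQ).} Quadratic forms of rank at most $r$ in
$N$ variables have codimension $\binom{N-r+1}2$. Here $r=7k-1$ and
$N\geqslant M$, and the linear combination of small rank varies in
$\PP^{k-1}$. So (MQ) fails in codimension at least
$$
\binom{m+2}2-(k-1)=\binom m2+2m-k+2>\binom m2+M.
$$

{\bf 5.2. The condition (R).} The hyperplane $\Pi$ depends on fewer
than $M+k$ parameters, and
$$
\binom{m+4}2-(M+k)>\binom m2+4m-(M+k)>\binom m2+M.
$$
So it is enough to obtain the bound $\binom{m+4}2$ for a fixed $\Pi$.

Let $s\leqslant M-5$ be the first index at which regularity fails. Then
$h_s$ vanishes on a component of the cone
$\{h_1=\dots=h_{s-1}=0\}\subset\Pi$. This component has dimension at
least $a+1$, where $a=M-1-s\geqslant4$. Choose $a+1$ linear forms that
are algebraically independent on it. No non-zero polynomial in them
vanishes on the component, so $h_s$ is subject to at least
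$\binom{a+\delta_s}{\delta_s}$ independent conditions.

If $s\leqslant2k$, this number is at least
$\binom{a+2}2\geqslant\binom{M-2k+1}2\geqslant\binom{m+4}2$.

If $s>2k$, then (\ref{deg}) gives $\delta_s\geqslant4$ and
$$
a+\delta_s\geqslant M-s+\frac sk\geqslant5+\frac{M-5}k
\geqslant\frac Mk+3.
$$
Since $a\geqslant4$ and $(M/k)^2\geqslant8M$, we get
$$
\binom{a+\delta_s}{\delta_s}\geqslant\binom{a+\delta_s}4\geqslant
\frac1{24}\left(\frac Mk\right)^4>M^2>\binom{m+4}2.
$$
Q.E.D. for Theorem 0.1.

\end{document}
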